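\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\set}[1]{\{#1\}}

\title{A Short Proof of the Characterization of\\ Equimatchable Claw-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Equimatchable graphs are those in which every maximal matching is maximum. Akbari, Alizadeh, Ekim, G\"oz\"upek and Shalom determined the ones that contain no induced claw. We give a short proof of their theorem, based on one lemma that forces a side of a small cut to be a clique. The only result we quote is that connected claw-free graphs of even order have perfect matchings.
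\end{abstract}

\section{Introduction}

A graph is called \emph{equimatchable} when each of its maximal matchings is a maximum matching. Lesk et al.~\cite{LPP} described these graphs through the Gallai--Edmonds decomposition, and Demange and Ekim~\cite{DE} gave an efficient algorithm for recognizing them. Sumner~\cite{Sumner79} showed that the connected ones with a perfect matching are $K_{2p}$ and $K_{p,p}$. In the factor-critical case, cuts with one or two vertices were analyzed by Favaron~\cite{Favaron}, and larger cuts by Eiben and Kotrb\v{c}\'ik~\cite{EK}.

A graph with no induced $K_{1,3}$ is called \emph{claw-free}. Akbari et al.~\cite{AAEGS} proved that the connected equimatchable claw-free graphs are $C_4$, the complete graphs of even order, the connected graphs of odd order with independence number at most 2, and the members of a few explicit families. We know of no proof other than theirs. It uses the theorems of Sumner and Favaron mentioned above. Its longest part concerns connectivity 2, where the outcomes of Favaron's theorem are refined in four propositions, the last of which has several levels of subcases.

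In this paper we prove the same theorem without either of these structure theorems. Our starting point comes from Lov\'asz's proof of Brooks' theorem~\cite{Lovasz}: unless a connected graph is complete or a cycle, it stays connected after the deletion of some two non-adjacent vertices. In a claw-free graph, connectedness and parity are enough to give a perfect matching, so these two vertices can be left exposed. This yields Lemma~\ref{lem:clique}, which is the new ingredient. The lemma settles the graphs of even order, determines both sides of a cut vertex, and replaces the four propositions on connectivity 2 by one short argument.

From~\cite{AAEGS} we keep the families and their names, the parity test on independent sets of three vertices, and the division of cut vertices by the parity of their sides. Lemma~\ref{lem:swap} and Section~\ref{sec:three} are a streamlined form of the treatment of connectivity 3 in that paper.

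Section~\ref{sec:prelim} contains the tools and the easy cases. Section~\ref{sec:odd} treats graphs of odd order with independence number at least 3, using cuts with three, two and one vertices in turn. The characterization is assembled in Section~\ref{sec:summary} as Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

We first fix notation and record some elementary facts. We then prove the lemmas on which the classification rests.

Graphs are finite and simple. A set of vertices is identified with the subgraph it induces, and is \emph{odd} or \emph{even} according to its size. The empty set counts as connected. We write $X+x$ and $X-x$ for $X\cup\set{x}$ and $X\setminus\set{x}$. The set of neighbors of $v$ in $X$ is $N_X(v)$, and $N(X)$ is the set of vertices outside $X$ that have a neighbor in $X$. The independence number of $G$ is $\alpha(G)$. A \emph{triple} is an \emph{independent} set of three vertices.

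In a connected graph $H$, a vertex $v$ is a \emph{non-cut vertex} if $H-v$ is connected, and a set $S$ is a \emph{cut set} if $H\setminus S$ is disconnected. A matching $M$ \emph{exposes} the vertices outside $V(M)$. It is maximal exactly when these vertices form an independent set.

We use four standard facts.
\begin{enumerate}
\item[(F1)] \emph{A connected graph that is not complete has two non-adjacent non-cut vertices.} Take two vertices at maximum distance.

\item[(F2)] \emph{A non-empty connected graph with at most two non-cut vertices is a path.} The edges at a vertex of degree at least 3 would extend to a spanning tree with at least three leaves, and these leaves are non-cut vertices. So are all vertices of a cycle.

\item[(F3)] \emph{If $S$ is an inclusion-minimal cut set of a connected claw-free graph $G$, then $G\setminus S$ has exactly two components, and $N_C(s)$ is a non-empty clique for each component $C$ and each $s\in S$.} By minimality, $s$ has a neighbor in every component. A third component, or two non-adjacent neighbors in one component, would give a claw centered at $s$.

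\item[(F4)] \emph{In a claw-free graph, no vertex outside an induced $C_4$ has exactly one neighbor on it.} That neighbor would be the center of a claw.
\end{enumerate}

The following is the only result that we use without proof.

\begin{lemma}[Sumner~\cite{Sumner74}, Las Vergnas~\cite{LasVergnas}]\label{lem:sumner}
If a claw-free graph is connected and even, then it has a perfect matching.
\end{lemma}

The next lemma and its proof are a variant of the main step in~\cite{Lovasz}; see also Bryant~\cite{Bryant} for the 2-connected case.

\begin{lemma}\label{lem:pair}
If a connected graph $H$ is neither complete nor a cycle, then it has two non-adjacent vertices $y,z$ such that $H-y-z$ is connected.
\end{lemma}

\begin{proof}
By (F1), some non-cut vertex $v$ has a non-neighbor $x$. We may assume that every non-cut vertex of $H-v$ is adjacent to $v$, since any other would form the required pair with $v$. In particular, $H-v-x$ is disconnected.

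Take a spanning tree of $H-v$. Every component of $H-v-x$ contains a leaf of this tree, so we can choose leaves $y,z$ in different components. They are non-adjacent, and $H-v-y-z$ is connected. If $v$ has a neighbor other than $y$ and $z$, we are done. Otherwise $N(v)=\set{y,z}$, and $y,z$ are the only non-cut vertices of $H-v$. By (F2), $H-v$ is then a path from $y$ to $z$, so $H$ is a cycle, a contradiction.
\end{proof}

Call a graph, connected or not, \emph{tight} if it is claw-free and each of its maximal matchings exposes at most one vertex. Given an independent set $J$ of $G$, we say that sets $W_1,\dots,W_k\subseteq V(G)\setminus J$ \emph{isolate} $J$ if they are pairwise disjoint, each is connected and even, and their union contains $N(J)$. The next lemma is a convenient form of observations made in~\cite[Section~2]{AAEGS}.

\begin{lemma}\label{lem:tight}
Let $G$ be a claw-free graph.
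\begin{enumerate}[i)]
\item If $G$ is connected, then it is equimatchable if and only if it is tight.
\item If $G$ is tight, then so is $G\setminus V(M)$ for every matching $M$.
\item If $G$ is tight, then no independent set with at least two vertices can be isolated.
\item If $G$ is odd, $\alpha(G)\le 3$, and $G\setminus I$ has an odd component for every triple $I$, then $G$ is tight.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Apply Lemma~\ref{lem:sumner} to $G$ if it is even, and to $G$ minus a non-cut vertex if it is odd. It follows that a matching is maximum exactly when it exposes at most one vertex.

ii) Adding $M$ to a maximal matching of $G\setminus V(M)$ gives a maximal matching of $G$ with the same exposed vertices.

iii) Sets isolating $J$ have perfect matchings by Lemma~\ref{lem:sumner}. A maximal matching that contains these matchings exposes all of $J$.

iv) A maximal matching exposes either one vertex or a triple $I$. In the second case it would be a perfect matching of $G\setminus I$.
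\end{proof}

From now on, exhibiting sets that isolate two or three vertices of a tight graph is a contradiction, and we do not repeat the reference to Lemma~\ref{lem:tight}~iii). Our main tool is the following.

\begin{lemma}\label{lem:clique}
Let $G$ be a tight graph, $T$ an independent set with $|T|\le 2$, and $C$ a component of $G\setminus T$ such that $C\cup T$ is even. Suppose that every vertex of $T$ has at least two neighbors in $C$ and at least one neighbor outside $C$. Then either $C$ is a clique, or $T=\emptyset$ and $C$ is a $C_4$.
\end{lemma}

\begin{proof}
Let $t\in T$. A neighbor of $t$ outside $C$ lies in another component of $G\setminus T$. Since there is no claw centered at $t$, the set $N_C(t)$ is a clique.

Suppose that $C-y-z$ is connected for two non-adjacent vertices $y,z\in C$. Each clique $N_C(t)$ contains at most one of $y,z$, so each $t\in T$ has a neighbor in $C-y-z$. Hence $(C\cup T)-y-z$ is connected and isolates $\set{y,z}$, a contradiction. By Lemma~\ref{lem:pair}, it remains to consider the case where $C$ is a cycle $x_1x_2\dots x_k$ with $k\ge 4$.

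If $T=\emptyset$, then $k$ is even. For $k\ge 6$ the sets $\set{x_2,x_3}$ and $\set{x_5,\dots,x_k}$ would isolate $\set{x_1,x_4}$, so $k=4$.

Now suppose that $T$ contains a vertex $t$, and put $P=\set{x_4,\dots,x_k}$. Every vertex of $T$ has exactly two neighbors on $C$, and they are consecutive. Choose the numbering so that $N_C(t)=\set{x_2,x_3}$. If $T$ has a second vertex $t'$, then $N_C(t')\ne\set{x_2,x_3}$, since otherwise $\set{x_2,t,t',x_1}$ is a claw. Reflecting the numbering about the edge $x_2x_3$ if necessary, we may also assume that $N_C(t')\ne\set{x_1,x_2}$, so $t'$ has a neighbor in $P$. Whether or not $t'$ exists, the sets $\set{t,x_2}$ and $P\cup(T-t)$ isolate $\set{x_1,x_3}$, a contradiction.
\end{proof}

The easy cases follow at once.

\begin{proposition}\label{prop:easy}
A connected even graph is tight if and only if it is a clique or a $C_4$. Every odd graph $G$ with $\alpha(G)\le 2$ is tight.
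\end{proposition}

\begin{proof}
Cliques and $C_4$ are tight, and the converse is Lemma~\ref{lem:clique} with $T=\emptyset$. An odd graph without a triple has no claw, and each of its maximal matchings exposes an odd number of vertices that is at most 2.
\end{proof}

Our last tool adapts the exchange argument of~\cite[Section~3.1]{AAEGS}. We assume $N(A)=I$ for only one of the two components, so that it also applies to cuts with two vertices.

\begin{lemma}\label{lem:swap}
Let $I$ be a triple of a tight graph $G$. Suppose that $G\setminus I$ consists of two odd components $A$ and $B$, and that $N(A)=I$. Then $B$ is a clique, and each of its vertices has exactly two neighbors in $I$.
\end{lemma}

\begin{proof}
Let $b$ be a non-cut vertex of $B$. If $b$ had no neighbor in $I-s$ for some $s\in I$, then $A+s$ and $B-b$ would isolate the triple $I-s+b$. So $b$ has at least two neighbors in $I$, and exactly two because $G$ is claw-free.

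Any two non-cut vertices of $B$ therefore have a common neighbor in $I$. That neighbor also has a neighbor in $A$, so the two vertices are adjacent. By (F1), $B$ is a clique, and so all its vertices are non-cut vertices.
\end{proof}

\section{Tight Odd Graphs with $\alpha(G)\ge 3$}\label{sec:odd}

Each subsection defines some of the families of~\cite{AAEGS}, checks that their members are tight, and then proves a converse. It can be read off from the definitions that all these graphs are connected and odd, and that the neighborhood of every vertex is a union of at most two cliques. In particular, they are claw-free.

\subsection{Graphs with a Minimal Independent 3-Cut}\label{sec:three}

\begin{definition}
A graph belongs to $\cg_3$ if its vertex set is partitioned into a triple $\set{s_1,s_2,s_3}$ and two odd cliques $A,B$ of size at least 3 with no edges between them, and for some $a\in A$ and $b\in B$,
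\[
N(s_1)=A+b,\qquad N(s_2)=B+a,\qquad N(s_3)=(A-a)\cup(B-b).
\]
\end{definition}

\begin{proposition}\label{prop:3if}
Every graph in $\cg_3$ is tight.
\end{proposition}

\begin{proof}
The cliques $A+s_1$, $B+s_2$ and $\set{s_3}$ cover the graph, so $\alpha\le 3$ and every triple contains $s_3$. The triples are thus $\set{s_1,s_2,s_3}$ and $\set{a,b,s_3}$. Their deletion leaves the odd components $A$ and $A-a+s_1$, respectively, so Lemma~\ref{lem:tight}~iv) applies.
\end{proof}

\begin{proposition}\label{prop:3onlyif}
Let $I$ be a triple of a connected tight graph $G$. If $G\setminus I$ has two odd components $A,B$ with $N(A)=N(B)=I$, then $G\in\cg_3$.
\end{proposition}

\begin{proof}
A third component of $G\setminus I$ would give a claw centered in $I$. Hence, by Lemma~\ref{lem:swap}, $A$ and $B$ are cliques and each of their vertices has exactly one non-neighbor in $I$, which we call its \emph{type}. Since $N(A)=N(B)=I$, each clique contains at least two types. So $|A|,|B|\ge 3$, and some type occurs in both. We claim that
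\begin{quote}
$(*)$\quad if $a\in A$ and $b\in B$ have the same type $s$, then each of $A-a$ and $B-b$ contains only one type.
\end{quote}
Indeed, if $A-a$ contains two types, then every vertex of $I$ has a neighbor in it, and the sets $(A-a)\cup(I-s)$ and $B-b$ isolate $\set{a,b,s}$. The same argument applies to $B-b$.

Fix such vertices $a,b$, and call their type $s_3$. Neither the type of $A-a$ nor the type of $B-b$ is $s_3$. If these two types were equal, then $(*)$ would fail for $a'\in A-a$ and $b'\in B-b$, because $A-a'$ contains both $a$ and a vertex of $A-a$. We may therefore call them $s_2$ and $s_1$, respectively, and this gives $G\in\cg_3$.
\end{proof}

\subsection{2-Connected Graphs with an Independent 2-Cut}\label{sec:two}

\begin{definition}
A graph belongs to $\cg_{22}$ if its vertex set is partitioned into an independent set $\set{s_1,s_2}$, an odd clique $B$ and an even clique $D$ such that
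\begin{enumerate}[i)]
\item there are no edges between $B$ and $D$,
\item $s_1$ and $s_2$ are adjacent to all vertices of $B$, and
\item $N_D(s_1)$ and $N_D(s_2)$ are non-empty and disjoint, and their union is not $D$.
\end{enumerate}
Next, consider a graph formed by an odd clique $R$ with $|R|\ge 3$ and four further vertices $u,b,c,w$, where $N(b)=\set{u,c}$ and $N(c)=\set{b,w}$. Put $X=N_R(u)$ and $Y=N_R(w)$. This graph belongs to
\begin{itemize}
\item $\cg_{21}$ if $uw$ is an edge, $X=Y$, and $2\le|X|<|R|$;
\item $\cg_{23}$ if $uw$ is not an edge, $X\cup Y=R$, and $X,Y$ are non-empty and not both equal to $R$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:2if}
The cycle $C_7$ and all graphs in $\cg_{21}\cup\cg_{22}\cup\cg_{23}$ are tight.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:tight}~iv). A graph in $\cg_{22}$ is covered by the three cliques $B+s_1$, $\set{s_2}$ and $D$. A triple meets each of them, so it contains $s_2$ and hence $s_1$. Its deletion leaves the odd component $B$.

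A graph in $\cg_{21}\cup\cg_{23}$ is covered by the three cliques $\set{u,b}$, $\set{c,w}$ and $R$. A triple meets each of them. It cannot contain both $u$ and $w$, because $uw$ is an edge or $X\cup Y=R$. Hence it contains $N(b)$ or $N(c)$, and its deletion leaves a component with one vertex. Similarly, $\alpha(C_7)=3$, and every triple of $C_7$ contains both neighbors of some vertex.
\end{proof}

\begin{proposition}\label{prop:2onlyif}
Let $I=\set{s_1,s_2,s_3}$ be a triple of a 2-connected tight odd graph $G$. If $G\setminus I$ has an odd component $B$ with $N(B)=\set{s_1,s_2}$, then $G$ is a $C_7$ or $G\in\cg_{21}\cup\cg_{22}\cup\cg_{23}$.
\end{proposition}

\begin{proof}
By (F3), $G\setminus\set{s_1,s_2}$ has exactly one component $D$ other than $B$. It is even and contains $s_3$.

Suppose first that $D$ is a clique. Lemma~\ref{lem:swap}, with $A=D-s_3$, shows that $B$ is a clique whose vertices are all adjacent to $s_1$ and $s_2$. A common neighbor of $s_1$ and $s_2$ in $D$ would form a claw with $I$, and $s_3$ is adjacent to neither. Thus $G\in\cg_{22}$.

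Suppose now that $D$ is not a clique. By Lemma~\ref{lem:clique} with $T=\set{s_1,s_2}$, we can write $\set{s_1,s_2}=\set{u,c}$ so that $c$ has a unique neighbor $w$ in $D$. By (F4), $D$ is not a $C_4$. If some matching $M$ of two edges matched $u$ and $c$ into $B$, then $D$ would be a component of the tight graph $G\setminus V(M)$, contrary to Lemma~\ref{lem:clique} with $T=\emptyset$. Hence $N_B(u)=N_B(c)=\set{b}$ for some vertex $b$. Since $b$ is not a cut vertex, $B=\set{b}$. We now have
\[
N(b)=\set{u,c}\qquad\text{and}\qquad N(c)=\set{b,w}.
\]

Put $R=D-w$, $X=N_R(u)$ and $Y=N_R(w)$. The set $R$ is odd, and $|R|\ge 3$ because $D$ is not a clique. Also $s_3\in R\setminus X$. By (F3) for the cut set $\set{u,w}$, the set $R$ is connected and $X,Y$ are non-empty. Moreover,
\begin{quote}
$(**)$\quad $R$ is a clique, or $|X|=|Y|=1$.
\end{quote}
Indeed, if $|X|\ge 2$, apply Lemma~\ref{lem:clique} to the tight graph $G-c-w$ with $T=\set{u}$ and $C=R$. If $|Y|\ge 2$, apply it to $G-b-u$ with $T=\set{w}$ and $C=R$. There are two cases.

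\begin{itemize}
\item \textbf{$uw$ is an edge.} A vertex of $X\setminus Y$ would form a claw with $u,b,w$, and a vertex of $Y\setminus X$ would form one with $w,c,u$. So $X=Y$, and $|X|\ge 2$ because $G$ has no cut vertex. By $(**)$, $R$ is a clique, and $G\in\cg_{21}$.

\item \textbf{$uw$ is not an edge.} Every non-cut vertex $z$ of $R$ lies in $X\cup Y$, since otherwise $\set{b,c}$ and $R-z$ isolate $\set{u,w,z}$. If $R$ is a clique, this gives $X\cup Y=R$ and $G\in\cg_{23}$. If not, then $(**)$ and (F2) show that $R$ is a path from the vertex of $X$ to the vertex of $Y$. Thus $G$ is an odd cycle $x_1x_2\dots x_n$ with $n\ge 7$. For $n\ge 9$ the sets $\set{x_2,x_3}$, $\set{x_5,x_6}$ and $\set{x_8,\dots,x_n}$ would isolate $\set{x_1,x_4,x_7}$. Hence $G$ is a $C_7$.\qedhere
\end{itemize}
\end{proof}

\subsection{Graphs with a Cut Vertex}\label{sec:one}

\begin{definition}
A connected graph $G$ belongs to $\cg_1$ if it has a vertex $v$ such that $G-v$ has exactly two components, and
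\begin{enumerate}[i)]
\item each component is an even clique or a $C_4$,
\item in a component that is a $C_4$, the neighbors of $v$ are the two ends of an edge, and
\item if both components are cliques, then each contains a non-neighbor of $v$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:1if}
Every graph in $\cg_1$ is tight.
\end{proposition}

\begin{proof}
Let $A,B$ be the components of $G-v$, and let $M$ be a maximal matching. If $M$ exposes $v$, it restricts to maximal matchings of $A$ and $B$, and these are perfect. Otherwise, say $va\in M$ with $a\in A$. Then $M$ restricts to a perfect matching of $B$ and a maximal matching of $A-a$. The latter exposes one vertex, since $A-a$ is an odd clique or a path on three vertices.
\end{proof}

\begin{proposition}\label{prop:1onlyif}
If a connected tight odd graph $G$ with $\alpha(G)\ge 3$ has a cut vertex, then $G\in\cg_1$.
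\end{proposition}

\begin{proof}
Let $v$ be a cut vertex. By (F3), $G-v$ has two components $A,B$, and they have the same parity. Choose $v$ so that they are even, if this is possible. Note that if $A$ and $B$ are both cliques, then every triple has the form $\set{a,v,b}$ with $a\in A$ and $b\in B$.

Suppose that $A$ and $B$ are odd. If $|A|>1$, then $v$ has at least two neighbors in $A$, since a unique neighbor would be a cut vertex whose deletion leaves the even component $B+v$. So $A$ is a clique, either trivially or by Lemma~\ref{lem:clique} with $T=\set{v}$. Likewise $B$ is a clique. But then a triple $\set{a,v,b}$ is isolated by $A-a$ and $B-b$, a contradiction.

Hence $A$ and $B$ are even. Deleting $v$ and one of its neighbors in $B$ leaves a tight graph that has $A$ as a component. By Lemma~\ref{lem:clique} with $T=\emptyset$, $A$ is a clique or a $C_4$, and by symmetry so is $B$. This is property i). Property ii) follows from (F3) and (F4), and property iii) holds because $G$ has a triple.
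\end{proof}

\section{Summary}\label{sec:summary}

We can now deduce the main theorem of~\cite{AAEGS}. Connectedness is stated as a hypothesis because it does not follow from condition iii) below. The graphs in all the other items are connected.

\begin{theorem}[Akbari et al.~\cite{AAEGS}]\label{thm:main}
A connected graph $G$ is claw-free and equimatchable exactly when it satisfies one of these conditions:
\begin{enumerate}[i)]
\item $G\cong C_4$;
\item $G\cong K_{2p}$ with $p\ge 1$;
\item $G$ has odd order and $\alpha(G)\le 2$;
\item $G\in\cg_1$;
\item $G\cong C_7$ or $G\in\cg_{21}\cup\cg_{22}\cup\cg_{23}$;
\item $G\in\cg_3$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:tight}~i), we must show that these are exactly the connected tight graphs. They are tight by Propositions~\ref{prop:easy}, \ref{prop:3if}, \ref{prop:2if} and~\ref{prop:1if}.

Conversely, let $G$ be connected and tight. By Propositions~\ref{prop:easy} and~\ref{prop:1onlyif}, one of i)--iv) holds unless $G$ is odd, is 2-connected and has a triple $I$. In that case the components of $G\setminus I$ are not all even, since they would isolate $I$. As $G\setminus I$ is even, at least two of its components are odd. By 2-connectedness, each component has at least two neighbors in $I$. If some odd component has exactly two, Proposition~\ref{prop:2onlyif} gives v). Otherwise Proposition~\ref{prop:3onlyif} gives vi).
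\end{proof}

\end{document}
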